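\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\def\Aut{{\rm Aut}}
\def\Cay{{\rm Cay}}
\def\Dic{{\rm Dic}}
\def\PSL{{\rm PSL}}
\def\Sym{{\rm Sym}}
\def\lcm{{\rm lcm}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\eps{\varepsilon}
\def\cU{{\mathcal U}}

\title{Which products of abelian and dihedral groups are DCI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is DCI if isomorphic Cayley digraphs on it are always related by a group automorphism, and is CI$^{(2)}$ if this holds for Cayley colour digraphs. A DCI group of even order with cyclic Sylow $2$-subgroups has the form $A\times D_{2m}$ or $A\times\Dic_{4m}$, where $m$ is odd and squarefree and $A$ is abelian of order coprime to $2m$.

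We reduce the classification of the CI$^{(2)}$ groups of this form to abelian groups of odd order, with no restriction on the rank of $A$ or on the primes involved. Apart from one explicit family, such a group is CI$^{(2)}$ if and only if $A\times\Z_m$ is CI$^{(2)}$ and $\Aut(A)$ has no subgroup $D_{2p}$ with $p$ a prime dividing $m$. The groups excluded by the second condition are not even DCI. We also show that any two regular copies of a group of this form in the automorphism group of a digraph can be conjugated so as to generate a solvable group.
\end{abstract}

\maketitle

\section{Introduction}

The Cayley Isomorphism problem, in the form given to it by Babai~\cite{Babai}, asks for the groups whose automorphisms account for all isomorphisms between their Cayley (di)graphs.

For a finite group $G$ and $S\subseteq G$, the digraph $\Cay(G,S)$ has vertex set $G$ and arcs $g\to sg$ for $s\in S$. Colouring the elements of $S$ gives a Cayley colour digraph. We call $G$ a \emph{DCI group} if $\Cay(G,S)\cong\Cay(G,S')$ implies that an automorphism of $G$ maps $S$ to $S'$, and a \emph{CI$^{(2)}$ group} if the same holds with colours. Both properties pass to subgroups (see~\cite{BF}).

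Muzychuk~\cite{Muz} determined the cyclic DCI groups. The current list of candidates in general, which rests on much earlier work including~\cite{DMS}, is as follows. We write $\Dic_{4m}=\Z_m\rtimes\Z_4$, with a generator of $\Z_4$ acting by inversion, and we allow $D_2=\Z_2$ and $\Dic_4=\Z_4$.

\begin{thm}[P\'alfy~\cite{Palfy}]\label{list}
A DCI group is a direct product of groups of pairwise coprime orders, each of which is elementary abelian, $Q_8$, ${\rm Alt}(4)$, or $D_{2m}$ or $\Dic_{4m}$ with $m$ odd and squarefree.
\end{thm}

For distinct odd primes $r$ and $p$, let
$$d(r,p)=\lcm\bigl(2,\ \text{the order of $r$ modulo $p$}\bigr).$$
This divisor of $p-1$ is the least $k$ for which ${\rm GL}(k,r)$ contains $D_{2p}$. We prove the following classification.

\begin{thm}\label{main}
Let $m$ be odd and squarefree, and let $A$ be an abelian group of order coprime to $2m$ with elementary abelian Sylow subgroups. Let $G$ be $A\times D_{2m}$ or $A\times\Dic_{4m}$. Then $G$ is a CI$^{(2)}$ group if and only if $A\times\Z_m$ is a CI$^{(2)}$ group and one of the following holds:
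\begin{enumerate}
\item for all primes $r\mid |A|$ and $p\mid m$, the Sylow $r$-subgroup of $A$ has rank less than $d(r,p)$; or
\item $m=p$ is prime and $A\cong\Z_r^{d(r,p)}$ for some prime $r$.
\end{enumerate}
If neither {\rm(1)} nor {\rm(2)} holds, then $G$ is not a DCI group.
\end{thm}

By Theorem~\ref{list}, this covers every candidate of even order whose Sylow $2$-subgroups are cyclic. It shows that in a DCI group the rank of $A$ is less than every prime divisor of $m$. For example, $\Z_5^3\times D_6$ is not DCI.

Morris~\cite{Morris} proved that $D_{2pq}$ and $D_{2pqr}$ are DCI, and Kov\'acs and Somlai~\cite{KS} extended this to all dihedral groups of squarefree order. Dobson and Morris~\cite{DM} allowed a cyclic factor $A$, and treated dicyclic groups of order prime to $3$. Kov\'acs and Muzychuk~\cite{KM} conjectured that coprime products of DCI groups are DCI. Wu, Qin and Gao~\cite{WQG} refuted this with ${\rm Alt}(4)\times\Z_5$, and showed that $\Z_r^2\times D_{2p}$ is DCI when $p>2r^2$. Theorem~\ref{main} determines exactly what a dihedral or dicyclic factor contributes to the failure of that conjecture for colour digraphs.

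The sufficiency of our conditions comes from a criterion that makes no CI assumption. Write $G=N\langle\tau\rangle$, where $N=A\times\Z_m$ and $|\tau|\in\{2,4\}$. For a coloured set $S$, write $S=\bigcup_j\tau^jS_j$ with $S_j\subseteq N$.

\begin{thm}\label{criterion}
Let $G$ be as in Theorem~\ref{main}, and suppose that {\rm(1)} or {\rm(2)} holds. Then $\Cay(G,S)\cong\Cay(G,S')$ if and only if, after replacing $S$ and $S'$ by their images under suitable automorphisms of $G$, there is a single permutation of $N$ that commutes with conjugation by $\tau$ and is an isomorphism from $\Cay(N,S_j)$ to $\Cay(N,S'_j)$ for every $j$.
\end{thm}

As in~\cite{Babai}, we regard an isomorphism as a second regular copy $G^\pi$ of $G$ in the automorphism group of the digraph. Recall that the \emph{$2$-closure} $W^{(2)}$ of a permutation group $W$ is the largest group with the same orbits as $W$ on ordered pairs. It has the same invariant partitions as $W$. Automorphism groups of colour digraphs are $2$-closed.

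\begin{thm}\label{solvable}
Let $G$ be any of the groups $A\times D_{2m}$ or $A\times\Dic_{4m}$ above. If $G$ and $G^\pi$ are isomorphic regular subgroups of a $2$-closed group $X$, then $\langle G,G^{\pi x}\rangle$ is solvable for some $x\in X$.
\end{thm}

For cyclic groups this is due to Muzychuk~\cite{Muz99}, and $X$ need not be $2$-closed. When $A$ is not cyclic, point stabilisers can involve nonsolvable linear groups, and we use $2$-closure to remove them. Our proof depends on the classification of finite simple groups, through~\cite{Li,LPS}.

\section{Preliminaries: Notation and invariant partitions}

For the sake of induction we work with a slightly larger class of groups.

\begin{notn}\label{notn}
Throughout the paper:
\begin{itemize}
\item $A$ and $m$ are as in Theorem~\ref{main}, $M\cong\Z_m$, and $N=A\times M$;
\item $G=N\rtimes\langle\tau\rangle$ with $|\tau|\in\{1,2,4\}$, and $\tau$ induces an automorphism $\eps$ of $N$ that centralises $A$ and either centralises or inverts $M$;
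\item $C=C_G(N)$, and the elements of $G\setminus C$ are \emph{reflections};
\item $t_A$ is the component of $t\in G$ in the direct factor $A$;
\item $G$ acts on $\Omega=G$ by right multiplication, and $g\mapsto g^\pi$ is an isomorphism onto a second regular group $G^\pi$;
\item $\sigma\in\Aut(G)$ inverts $A$ and $\tau$ and centralises $M$, and for $x\in\Omega$ we let $\sigma_x$ be the permutation $xg\mapsto xg^\sigma$.
\end{itemize}
\end{notn}

This class is closed under subgroups and quotients. Every subgroup of $C$ is normal in $G$. The automorphism $\sigma$ is a power map on $C$ and inverts each reflection, so it preserves every subgroup. If $y=xt$, then $\sigma_x\sigma_y$ is the element $tt^{-\sigma}\in t_A^2\langle\tau^2\rangle$ of $G$.

Let $G\le W\le\Sym(\Omega)$. The blocks of $W$ that contain $1$ are subgroups, which we call \emph{$W$-subgroups}. Those contained in $N$ are closed under intersections and products. If $\Delta_0$ is a maximal block inside a block $\Delta$, then the stabiliser $W_\Delta$ induces a primitive group on the translates of $\Delta_0$ in $\Delta$. We call this group a \emph{section} of $W$.

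The orbits of $W_1$ are the \emph{basic sets}. We identify a set with its sum in the group algebra, so left multiplication by a basic set commutes with $W$ on $\C\Omega$. A subgroup generated by basic sets is a $W$-subgroup.

\begin{thm}[Schur, Wielandt {\cite[Theorem 23.9]{Wielandt}}]\label{schur}
Let $H$ be an abelian $W$-subgroup and $S\subseteq H$ a basic set. The image of $S$ under a power automorphism of $H$ is a basic set. If $H$ has a Sylow subgroup $P$ of prime order $p$, then $\{s^p: s\in S,\ sP\not\subseteq S\}$ is a union of basic sets.
\end{thm}

For a power automorphism $\kappa$ of $N$, let $\gamma_\kappa$ be the Galois automorphism with $\chi(\kappa X)=\gamma_\kappa(\chi(X))$ for all characters $\chi$ of $N$ and all $X\in\Q N$. We write $X^*$ for the image of $X$ under inversion.

\begin{defn}
A permutation $f$ of $N$, extended linearly, \emph{carries} $X\in\Q N$ to $X'\in\Q N$ if $f(uX)=f(u)X'$ for all $u\in\C N$.
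\end{defn}

For subsets, this says that $f$ is an isomorphism from $\Cay(N,X)$ to $\Cay(N,X')$.

\begin{lem}\label{mod2}
Let $n$ be a power of $2$.
\begin{enumerate}
\item If $X,X'\subseteq N$ and $f$ carries $X^n$ to $X'^n$ (powers in $\Q N$), then $f$ carries $X$ to $X'$.
\item Let $X,X'\in\Q N$, and let $f_i$ $(i\in\Z_n)$ be permutations of $N$ with $f_{i+1}(uX)=f_i(u)X'$ for all $u$ and $i$. Then $f_0$ carries $X$ to $X'$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $k\ge1$ with $n^k\equiv1\pmod{|N|}$. For a subset $X$ we have $X^{n^k}\equiv X\pmod2$, which proves (1). In (2) we may treat each level set of the coefficients separately. Composing the $n$ equations then gives the hypothesis of (1).
\end{proof}

\begin{lem}\label{central}
Suppose that $G$ is abelian and that $W$ permutes the cosets of $N$ as $G$ does. If $S\subseteq\tau^jN$ is a basic set, then $\tau^j$ commutes with $W$ on the submodule $S\cdot\C\Omega$.
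\end{lem}

\begin{proof}
Write $S=\tau^jX$. Since $S^{4^k}\equiv X\pmod 2$ for suitable $k$, the set $X$ is a union of basic sets. Thus both $X$ and $\tau^jX$ commute with $W$, and they have the same image.
\end{proof}

Let $L\le N$, and let $E$ be a normal subgroup of $W$ that contains $L$ and fixes each coset $F$ of $L$. The module $\C F$ is multiplicity-free for $L$. So an irreducible character $\theta$ of $E$ occurs at most once in $\C F$, on a subspace $\theta_F$ that is spanned by eigenvectors of $L$ and is defined over $\Q(\zeta_{|L|})$. The \emph{support} of $\theta$ is the union of the cosets in which it occurs. The supports are permuted by $W$.

\begin{lem}\label{support}
The support of a constituent $\theta$ is an orbit of a subgroup $G_\theta\ge L$ of $G$, and $C\cap G_\theta$ fixes $\theta$.
\end{lem}

\begin{proof}
Suppose that $\theta$ occurs in $F$ and $Ft$, where $t\in G$. Since $t$ induces a power automorphism of $L$, the character $\theta^t$ agrees on $L$ with a Galois conjugate $\theta^\gamma$, and we can take $\gamma=1$ if $t\in C$. Both occur in $Ft$, so they are equal. Galois conjugates have the same support, so $t$ stabilises the support of $\theta$.
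\end{proof}

\section{Groups that are not DCI}

\begin{prop}\label{negative}
If neither {\rm(1)} nor {\rm(2)} of Theorem~\ref{main} holds, then $G$ is not a DCI group.
\end{prop}

\begin{proof}
Passing to a subgroup, we may assume that $N=U\times\Z_\ell\times\Z_p$. Here $p\mid m$, $U\cong\Z_r^d$ lies in $A$, $d=d(r,p)$, and $\ell\ne p$ is an odd prime, possibly equal to $r$. Writing $N$ additively, $\eps(u,c,j)=(u,\pm c,-j)$. We may also assume $|\tau|=2$: when $|\tau|=4$, the subgroup $\langle\tau^2\rangle$ is characteristic, and we take full preimages of the sets below.

Realise $U$ as the space of $\F_r$-valued functions on $\Z_p$ that lie in the span of the functions $j\mapsto\zeta^{cj}$, where $\zeta\in\overline{\F}_r$ has order $p$ and $c\in\langle r,-1\rangle\le\Z_p^*$. This space has dimension $d$. It is invariant under translations of $\Z_p$ and under the map $\iota$ induced by $j\mapsto-j$. The hyperplanes $U_j=\{u:u(j)=0\}$ intersect trivially.

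A linear map that preserves every $U_j$ is a scalar. To see this, note that the evaluations $u\mapsto u(j)$ are common eigenvectors for the duals of all such maps. Grouping them by eigenvalues gives a translation-invariant partition of $\Z_p$. It is not discrete because $d<p$, so it has only one part.

Choose nonzero $u_+,u_-\in U$ with $\iota u_\pm=\pm u_\pm$, and let $O$ be the set of translates of $u_+$ and $u_-$. We claim that
\begin{equation}\label{chiral}
cO\ne\iota O\quad\text{for all }c\in\F_r^*.
\end{equation}
The translation orbit of $u_+$ is $\iota$-invariant and those of $\pm u_-$ are not. So if $cO=\iota O$, then $cu_+$ is a translate of $u_+$ and $-cu_-$ is a translate of $u_-$. This gives $c^p=(-c)^p=1$, which is impossible.

Now let $S=S_0\cup\tau S_1$ and $S'=S_0'\cup\tau S_1$, where
\begin{align*}
Y&=(O\times\{(1,0)\})\cup(\iota O\times\{(-1,0)\}), & S_1&=\{(u,c,j):u(j)=0\},\\
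S_0&=Y\cup(U\times\{(1,1),(-1,-1)\}), & S_0'&=Y\cup(U\times\{(1,-1),(-1,1)\}).
\end{align*}
Define $f(\tau^ix)=\tau^if_i(x)$ by
$$f_0(u,c,i)=(j\mapsto u(-j-2i),\,-c,\,i),\qquad f_1(v,c,l)=(j\mapsto v(j+2l),\,c,\,-l).$$
In both digraphs, $(u,c,i)$ and $\tau(v,c',l)$ are joined, in both directions, exactly when $u(l-i)=v(l-i)$. The map $f$ preserves this condition. Inside a coset of $N$, it preserves the arcs that come from $Y$, and maps the other arcs from $S_0$ to the other arcs from $S_0'$. Hence $\Cay(G,S)\cong\Cay(G,S')$.

Suppose that $\delta\in\Aut(G)$ maps $S$ to $S'$, and acts on $\Z_p$ as multiplication by $a$. Comparing $S_0$ with $S_0'$ shows that $a=\pm1$, that $\delta(Y)=Y$, and that $\delta$ maps $U\times\{1\}$ to $U\times\{-a\}$ in $U\times\Z_\ell$. In particular $\delta(U)=U$. From $S_1$ we see that $\delta(U_j\times\Z_\ell)=U_{aj+b}\times\Z_\ell$ for some $b$ and all $j$. Thus $\delta$ preserves $\Z_\ell$ and acts on it as $-a$. On $U$, it is a scalar times a translation, composed with $\iota$ if $a=-1$. For either value of $a$, the equation $\delta(Y)=Y$ contradicts~\eqref{chiral}.
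\end{proof}

\section{Finding invariant partitions}\label{sec-blocks}

\begin{defn}
A group $W\ge G$ is \emph{tame} if it permutes the cosets of $N$ as $G$ does, and there is a chain of $W$-subgroups $1=K_0<\dots<K_c=N$ such that $W_1$ acts on each $K_i/K_{i-1}$ by group automorphisms.
\end{defn}

The isomorphisms in the Zassenhaus lemma are $W_1$-equivariant. So in a tame group, \emph{every} section inside $N$ is affine, and its translations are induced by $N$. Tameness passes to the action on the cosets of a $W$-subgroup of $N$. It also passes to the action on an orbit $xH$, for $H\le G$, of any subgroup of $W$ that contains $H$ and stabilises $xH$.

For the rest of this section, let $X$ be a $2$-closed group containing $G$ and $G^\pi$. As in~\cite{HM}, we use a minimal $2$-closed group: choose $G^\pi$ within its $X$-class so that $W=\langle G,G^\pi\rangle^{(2)}$ is as small as possible. We may then conjugate $G^\pi$ by elements of $W$ without changing $W$. In particular, a partition that is invariant under $G$ and some $W$-conjugate of $G^\pi$ is $W$-invariant.

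We need two classification results about a primitive group with nonabelian socle and a regular subgroup $H$.
\begin{itemize}
\item[(a)] Suppose $H$ is abelian. By \cite[Theorem 1.1]{Li}, the socle is a minimal normal subgroup $T^k$ in product action on a set $\Gamma^k$, and $H$ is a direct product of regular groups on the $k$ coordinates. The simple group $T$ is alternating in its natural action; or $\PSL(n,q)$ on points, with cyclic coordinate groups; or $\PSL(2,11)$, $M_{11}$, $M_{12}$ or $M_{23}$, of degree $11$, $11$, $12$ or $23$.
\item[(b)] Suppose the group is almost simple, and $H$ is nonabelian and as in Notation~\ref{notn}. The list of regular subgroups in \cite[Theorem 1.1 and Tables 16.1--16.3]{LPS} shows that the socle is alternating in its natural action, $\PSL(n,q)$ on points or hyperplanes, or a Mathieu group of degree $12$ or $22$.
\end{itemize}

\begin{lem}\label{sections}
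Every section of $W$ has prime power degree. If the section on $\Delta/\Delta_0$ is not affine, then its socle is $T^k$ with $T$ of prime degree $\ell$, and $N_\Delta$ induces a Sylow $\ell$-subgroup of $T^k$.
\end{lem}

\begin{proof}
Suppose the socle is nonabelian. Either $C_\Delta$ is transitive on the section, or $G_{\Delta_0}\le C$ and $G_\Delta$ induces a regular group. So (a) applies unless $G_\Delta$ induces a nonabelian regular group.

In that case some odd prime divides the degree exactly once. By the O'Nan--Scott theorem, either (b) applies, or the socle is $T\times T$ and the degree is $|T|$. In the latter situation $8\nmid|T|$, so $T=\PSL(2,q)$ with $q$ odd, and $\Aut(T)^2$ has an abelian subgroup of odd order $|T|/4$. Abelian subgroups of odd order in $\Aut(T)$ have order at most $q$, so $q=5$. The regular group then has an element of order $30$, whereas elements of order $15$ are self-centralising in this primitive group. Thus (a) or (b) applies, and in case (b) we put $k=1$.

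There is an odd prime $\ell$ dividing $|\Gamma|$ but not $|{\rm Out}(T)|$, such that all semiregular subgroups of order $\ell$ in $T$ are conjugate. For alternating groups any odd prime divisor will do. For $\PSL(n,q)$ with $q=q_0^f$ and $q_0$ prime, take a primitive prime divisor of $q_0^{fn}-1$, so that the Sylow $\ell$-subgroups are cyclic. The exceptions to Zsigmondy's theorem have degree $9$, $21$, $63$ or a multiple of $8$. The exponent of $G$ allows only $21$, and then we take $\ell=7$. Degree $12$ cannot occur for a Mathieu group, because a regular group with nontrivial cyclic Sylow $2$-subgroups contains an odd permutation. In the remaining cases take $\ell=11$ or $23$.

Consider the action of $W$ on the translates of $\Delta_0$. Let $Y$ be the normal subgroup of elements that fix each translate of $\Delta$ and induce an element of the socle on each. For each coordinate of each translate, $Y$ contains an element $x\in N$ of order $\ell$ that is nontrivial on that coordinate. Hence $Y$ is a subdirect product of copies of $T$, so $Y=\prod Y_i$ with $Y_i\cong T$.

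For one $Y_i$ in each $G$-orbit, let $D_i$ be a nontrivial projection to $Y_i$ of such a group $\langle x\rangle$. Since $\langle x\rangle\trianglelefteq G$, the stabiliser of $Y_i$ in $G$ normalises $D_i$. Taking $G$-conjugates gives a subgroup $D=\prod D_i$ normalised by $G$, which induces a semiregular group of order $\ell$ on each coordinate. The corresponding subgroup for $G^\pi$ is $Y$-conjugate to $D$. So the orbits of $D$ form a $W$-invariant partition. By primitivity $|\Gamma|=\ell$, and the result follows.
\end{proof}

In the next two proofs, $L$ is the largest $W$-subgroup of $N$, and we call its cosets \emph{fibres}.

\begin{lem}\label{noS4}
If a block $\Delta$ consists of four fibres, then $W_\Delta$ does not induce $\Sym(4)$ on them.
\end{lem}

\begin{proof}
Suppose it does. Let $z=\tau^2$, the unique involution of $G$, and let $E$ be the kernel of $W$ on the fibres. By Lemma~\ref{support}, the supports of odd size are cosets of subgroups of $N$. These subgroups generate a $W$-subgroup, so each such support is one fibre. Let $\cU\le\C\Omega$ be the sum of the other constituents. Their supports are $z$-invariant. Applying Lemma~\ref{central} to $E\langle z\rangle$ on each pair of fibres $F\cup Fz$ shows that $z$ commutes with $E$ on $\cU$. The same is therefore true of the normal closure $Z$ of $z$ in $W$.

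The group $Z$ induces the Klein four-group on the fibres of each translate of $\Delta$. On an isotypic component of $\cU$, the group $Z\cap E$ acts by scalars. So $Z$ induces a nilpotent group generated by involutions, which is a $2$-group. If an element of $Z$ fixes $F$, it acts on $\theta_F\le\cU$ as a scalar and permutes the projections of the points of $F$. That scalar is an eigenvalue of an element of $L$, so it has odd order and must be $1$. Thus $Z$ acts on $\cU\cap\C\Delta$ through the four-group, and likewise for each translate.

Let $\psi_{1,\Delta},\psi_{2,\Delta},\psi_{3,\Delta}$ be the nontrivial characters of this four-group whose kernels move the fibre in $N$ to the fibre in $\tau^2N$, $\tau N$ and $\tau^3N$ respectively. As characters of $Z$, all of the $\psi_{i,\Delta}$ are $W$-conjugate.

No character occurs with two different labels $i$. Evaluation at $z$ separates the label $1$ from the others. The blocks at which a character occurs with a given label form an orbit of its stabiliser in $N$, of odd size. So every character occurs an odd number of times, whereas one with both labels $2$ and $3$ would occur an even number of times.

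Let $\cU_i$ be the sum of the $\psi_{i,\Delta}$-eigenspaces in $\cU$. It is a multiplicity-free $N$-module, so a basic set $S$ acts on it as an element $X_i$ of the ideal $\cU\cap\Q N$. Since $\tau$ preserves $\cU_1$ and exchanges $\cU_2$ with $\cU_3$, we have $X_1=\eps X_1$ and $X_3=\eps X_2$. Hence $\gamma_\eps$ fixes the eigenvalues of $S$ on $\cU_1$. By $W$-conjugacy it fixes those on $\cU_2$, so $X_2=X_3$.

Let $\beta$ act as the identity on $N\langle z\rangle$ and as $z$ elsewhere. It commutes with $N$, exchanges $\cU_2$ with $\cU_3$, and fixes every vector fixed by $z$. So it commutes with $S$ on $\cU$. It also commutes with $S$ on the constituents supported in a single fibre. Therefore $\beta\in W^{(2)}=W$.

On each translate of $\Delta$, the element $\beta$ induces a transposition of the fibres. So does the corresponding element for $G^\pi$, and after conjugation we may assume that the two generate a $2$-group. They then determine the same pairing of the fibres in each translate. Thus $L\langle z\rangle$ is a $W$-subgroup, a contradiction.
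\end{proof}

\begin{lem}\label{top}
The group $W$ permutes the cosets of $N$ as $G$ does, and each $\sigma_x$ normalises $W$.
\end{lem}

\begin{proof}
Let $\Delta\ge L$ be a $W$-subgroup that is maximal subject to $|\Delta:L|$ being a power of $2$. By Lemma~\ref{noS4}, $W_\Delta$ induces a $2$-group on the fibres of $\Delta$.

Suppose $L\ne N$, and let $\Delta_1$ be a minimal $W$-subgroup above $\Delta$. By Lemma~\ref{sections}, $|\Delta_1:\Delta|=r^a$ for an odd prime $r$. The Sylow $r$-subgroups of $G_{\Delta_1}$ and $(G^\pi)_{\Delta_1}$ fix every translate of $\Delta_1$, and after conjugation they generate an $r$-group. The orbits of this group on the fibres have length $r^a$, so the two Sylow subgroups have the same orbits on the fibres. Hence $N\cap\Delta_1$ is a $W$-subgroup larger than $L$, a contradiction.

So $L=N$, and $W$ induces a $2$-group on its cosets. A $2$-group of degree at most $4$ has at most one regular cyclic subgroup. Thus $G$ and $G^\pi$ induce the same group, and so does $W$.

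Each basic set $S$ now lies in $C$ or consists of reflections. In the first case $S^\sigma$ is a basic set by Theorem~\ref{schur}, and in the second $S^\sigma=S^{-1}$. So $\sigma_1$ normalises the $2$-closed group $W$, and hence so does every $\sigma_x$.
\end{proof}

Fix a maximal chain of $W$-subgroups $1=K_0<\dots<K_c=N$. On the $K_{i-1}$-cosets in any $K_i$-coset, $G$ and $G^\pi$ each induce a regular group. We call these their \emph{translation groups}.

\begin{prop}\label{tame}
After conjugation in $W$, the groups $G$ and $G^\pi$ have the same translation groups. The subgroup $W^*$ of elements of $W$ that permute the translation groups is tame and is normalised by each $\sigma_x$. These statements hold with respect to both $G$ and $G^\pi$.
\end{prop}

\begin{proof}
Work down the chain. Suppose the section is affine, and let $V$ be the translation group of $G$. If $|V|$ is prime, then $V$ is the socle. Otherwise $\sigma_x$ inverts $V$, so it induces an affine involution with one fixed point. Its linear part is $-1$, so $V=[V,\sigma_x]$ is again the socle. The same applies to $G^\pi$.

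Suppose the section is not affine. By Lemma~\ref{sections}, both translation groups are Sylow $\ell$-subgroups of the socle. Conjugating in the kernel of $W$ on the $K_i$-cosets, we can arrange that they generate an $\ell$-group on every coset, and then they coincide. This does not disturb the higher sections. The assertions about $W^*$ follow from Lemma~\ref{top}.
\end{proof}

\section{Fibres and columns}

We next examine one prime divisor of $m$. The subgroup $L$ below plays the same role as in the study of Schur rings with a Sylow subgroup of prime order; see~\cite{MS}.

\begin{notn}\label{notn-p}
Let $W\ge G$ be tame or solvable, and suppose it permutes the cosets of $N$ as $G$ does. For a prime $p\mid m$:
\begin{itemize}
\item $N=K\times P$, where $P=\langle z\rangle$ has order $p$;
\item $L$ is the largest $W$-subgroup of $K$;
\item the cosets of $L$ are \emph{fibres}, and the cosets of $LP$ are \emph{columns};
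\item $E$ is the kernel of $W$ on the fibres;
\item $\widetilde E$ consists of those $w\in W$ that act on the fibres of each column $B$ as some power $z^{\lambda_B(w)}$ does;
\item a constituent $\theta$ of $E$ is \emph{wide} if $P\le G_\theta$, and \emph{narrow} otherwise;
\item $\cU\le\C\Omega$ is the sum of the wide constituents.
\end{itemize}
\end{notn}

Sections of $W$ have prime power degree, so $LP$ is a $W$-subgroup, and $W$ acts affinely on the fibres of a column. Hence $\widetilde E\trianglelefteq W$ and $\widetilde E/E$ is an elementary abelian $p$-group. A constituent is wide exactly when its support is a union of columns, so $\cU$ is $W$-invariant.

\begin{lem}\label{narrow}
A narrow constituent occurs in at most one fibre of each coset of $N$.
\end{lem}

\begin{proof}
The nonempty intersections of narrow supports with cosets of $N$ are permuted by $W$. They are the cosets of the subgroups $N\cap G_\theta\le K$. So these subgroups generate a $W$-subgroup of $K$, which must be $L$.
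\end{proof}

\begin{lem}\label{wide}
If $G^\pi\le W$, then $z^\pi\in\widetilde E$, and $z^\pi$ acts on $\cU\cap\C B$ as $z^{\lambda_B(z^\pi)}$ for every column $B$. In particular this holds for each $W$-conjugate of $z$.
\end{lem}

\begin{proof}
Put $v=z^\pi$. Since $\langle v\rangle$ is a normal Sylow subgroup of $G^\pi$, it fixes each column and cycles its fibres. So $v\in\widetilde E$. We will use repeatedly that $\Q(\zeta_{|L|})$ contains no nontrivial $p$th root of unity.

Let $\theta$ be wide. By Lemma~\ref{support}, $z$ maps $\theta_F$ to $\theta_{Fz}$. Follow this by an $E$-isomorphism back to $\theta_F$, defined over $\Q(\zeta_{|L|})$. The composite commutes with $L$, so it is diagonal. Its $p$th power commutes with $E$, so is scalar. Hence the composite is itself scalar. Thus $z$ commutes with $E$ on $\cU$, and by symmetry so does $v$.

On the $\theta$-isotypic component, $[z,v]\in E$ is therefore a scalar of order dividing $p$, and so is trivial. For a fibre $F\subseteq B$, the element $vz^{-\lambda_B(v)}$ now acts on $\theta_F$ as a scalar of order dividing $p$, which is also trivial.
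\end{proof}

\begin{lem}\label{components}
Suppose $W$ is tame, and let $Z$ be the normal closure of $P$ in $W$. There is a $W$-invariant partition into unions $\Lambda$ of columns such that:
\begin{enumerate}
\item $W_\Lambda$ induces a solvable group on the fibres of $\Lambda$; and
\item if $x$ and $y$ lie in different blocks, then $yZ\subseteq yW_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Join two columns if they share a constituent of $\widetilde E$ on which $Z$ is nontrivial, and take connected components. The characteristic vector of $y\widetilde E_x$ lies in the sum of the constituents shared by the columns of $x$ and $y$. This gives (2).

For (1), it suffices to prove that $t_A\in L$ whenever $B=LP$ is joined to $Bt$. For then $(\Lambda\cap N)/L$ has squarefree order, where $\Lambda$ is the block containing $1$, and tameness gives solvability. By Lemma~\ref{support}, applied to $\widetilde E$, the shared constituent also occurs in $Bn$, where $n=t^4\in N$. Suppose for a contradiction that $Bn\ne B$.

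By Lemma~\ref{narrow} this constituent lies in $\cU$, so by Lemma~\ref{wide} the group $P$ is nontrivial on it. The stabiliser of $B$ in $W_0=G\widetilde E$ is $\widetilde E$. So some basic set of $W_0$ in $Bn$ is not a union of $P$-cosets. By Theorem~\ref{schur} there is a $W_0$-subgroup $L_0$ with $L\le L_0\le K$ and $n\in L_0P$. The cosets of $L_0$ match the fibres of $B$ with those of $Bn$, so $\lambda_B=\lambda_{Bn}$.

Two of the maps $\lambda_B$ are equal if and only if they are proportional, and this relation is $W$-invariant. So there is a minimal $W$-subgroup $\Delta$ with $LP<\Delta\le N$ on whose fibres $\widetilde E$ acts as $P$ does. Here $\Delta/LP$ is an $r$-group for a prime $r\neq p$.

Let $Y\trianglelefteq W$ consist of the elements that, on every coset of $\Delta$, translate the columns and commute with the action of $P$ on the fibres. Then $\Delta\le Y$ and $Y/\widetilde E$ is an $r$-group. So on the fibres of $\Delta$, the group $Y$ induces the direct product of $P$ and a nontrivial $r$-group. The orbits of that $r$-group give a $W$-subgroup of $K$ larger than $L$, a contradiction.
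\end{proof}

\section{Conjugating into a solvable group}

An \emph{atom} of a group is a perfect subnormal subgroup with a unique maximal normal subgroup. These subgroups, and the next lemma, go back to Wielandt~\cite{W39}. If $T$ is a simple factor of a nonabelian chief factor, then a minimal subnormal subgroup mapping onto $T$ is an atom. For an atom $Q$, let $C(Q)$ be the group of permutations that normalise $Q$ and centralise its simple quotient.

\begin{lem}\label{atoms}
Two atoms of $U$ with the same nontrivial image in $U/U_0$ are equal. Consequently, if $g$ normalises $U$, $U_0$ and $QU_0\ne U_0$, and centralises the simple quotient of $QU_0/U_0$, then $g\in C(Q)$.
\end{lem}

\begin{proof}
We may assume that the common image is $U/U_0$. If $Q_1$ is subnormal, $Q_2$ is normal, and both map onto this perfect group, then so does $Q_1\cap Q_2\ge[Q_2,Q_1,\dots,Q_1]$. Descending a subnormal series shows that the intersection of the two atoms maps onto $U/U_0$. No proper subnormal subgroup of either atom does so.
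\end{proof}

In the next two lemmas, $W$ is tame and normalised by the permutations $\sigma_x$, and $Q$ is an atom of $W$. Being perfect, $Q$ fixes each coset of $N$.

\begin{lem}\label{visible}
If $Q$ stabilises a block $\Delta$ and acts nontrivially on a section $\Delta/\Delta_0$, then $C(Q)$ contains $G_\Delta$, and contains $\sigma_x$ for each $x\in\Delta$. The same conclusion holds if $Q$ moves $\Delta$.
\end{lem}

\begin{proof}
We may assume $1\in\Delta_0$. Then $\Delta=\Delta_0(\Delta\cap N)$, so the section is affine with translation group $(\Delta\cap N)/(\Delta_0\cap N)$. It is not solvable, so its translations come from $A$. Hence $G_\Delta$ acts by translations and $\sigma_x$ has linear part $-1$. Both centralise the section modulo its translations, and Lemma~\ref{atoms} applies.

If $Q$ moves $\Delta$, take a maximal chain of blocks above $\Delta$, and apply this to its smallest $Q$-invariant member.
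\end{proof}

\begin{lem}\label{key}
If $y=xt$ with $t\in G$, and $yQ\not\subseteq yW_x$, then $t\in C(Q)$.
\end{lem}

\begin{proof}
We use induction on $|G|$. Suppose first that $M=1$, so $t=t_A\tau^j$. Since $Q$ moves both $x$ and $y$, Lemma~\ref{visible} gives $t_A\in\langle\sigma_x\sigma_y\rangle\le C(Q)$. The characteristic vector of $yW_x$ is not fixed by $Q$, and it lies in $S\cdot\C\Omega$, where $S$ is the basic set containing $t$. So $\tau^j\in C(Q)$ by Lemmas~\ref{central} and~\ref{atoms}.

Now let $p\mid m$, and use Notation~\ref{notn-p} and Lemma~\ref{components}. If $x$ and $y$ lie in different blocks $\Lambda$, then $yW_x$ is a union of $Z$-orbits. Our hypothesis therefore holds in the action on the $Z$-orbits, and we finish by induction and Lemma~\ref{atoms}. So let $x,y\in\Lambda$. If $Q$ moves $\Lambda$, then Lemma~\ref{visible} applies. Otherwise $Q$ fixes each fibre of $\Lambda$, by Lemma~\ref{components}(1).

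Suppose $p\nmid|t|$, as is the case for every reflection. Then $H=\langle L,t\rangle$ is a proper subgroup of $G$, and $Q$ stabilises $xH$. We finish by applying induction to the stabiliser of $xH$, and then Lemma~\ref{atoms}.

It remains to consider $t=t_0v\in C$, where $p\nmid|t_0|$ and $1\ne v\in P$. Let $H=\langle L,t_0\rangle$, and let $U$ be the subgroup of $W$ that stabilises each of the sets $xHz^i$. It contains $H$ and $Q$, and is normalised by $P$ and $\sigma_x$. By Lemma~\ref{wide}, $U$ commutes with $P$ on $\cU\cap\C[xHP]$.

Let $\varphi$ be the characteristic vector of $yW_x\cap yH$. By Lemma~\ref{support}, the fibre of $x$ shares no narrow constituent with a fibre of $yH$, so $\varphi\in\cU$. This vector is fixed by $U_x$ and is not constant on $yQ$. Hence $v\in C(Q)$ by Lemma~\ref{atoms}. Moreover $\varphi v^{-1}$ is fixed by $U_x$ and is not constant on $xt_0Q$. Induction, applied to $U$ on $xH$, gives $t_0\in C(Q)$.
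\end{proof}

\begin{proof}[Proof of Theorem~\ref{solvable}]
Take $W$ and $W^*$ as in Section~\ref{sec-blocks}. They have the same orbits on pairs and the same blocks. Let $Q$ be an atom of $W^*$, and let $\Sigma$ be an orbit of $G\cap C(Q)$. If $Q$ moves a coset of some $K_i$, or acts nontrivially on the $K_{i-1}$-cosets in it, then by Lemma~\ref{visible} that coset is contained in $\Sigma$ or disjoint from it. In particular $\Sigma$ is $Q$-invariant.

For $h\in Q$, let $h_\Sigma$ act as $h$ on $\Sigma$ and trivially elsewhere. By Lemma~\ref{key}, $h_\Sigma\in W^{(2)}=W$. On each section of our chain it acts as $h$ or as the identity, so $h_\Sigma\in W^*$. Thus $Q$ is subnormal in the direct product of its restrictions $Q_\Sigma$, and $Q_\Sigma=[Q_\Sigma,Q,\dots,Q]\le Q$. An atom is directly indecomposable, so exactly one $Q_\Sigma$ is nontrivial. Since $N_G(Q)$ stabilises this $\Sigma$ and $G$ is regular, we obtain $N_G(Q)\le C(Q)$.

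By Lemma~\ref{atoms}, an element of $G$ that normalises a simple factor of a nonabelian chief factor of $W^*$ therefore centralises it. It follows that $G$ normalises a Sylow $2$-subgroup of each nonabelian chief factor. The same holds for $G^\pi$ and its conjugates.

Now descend a chief series $W^*=Y_0>Y_1>\cdots$. Suppose that $G$ and $G^\pi$ lie in a subgroup $U\ge Y_i$ with $U/Y_i$ solvable. If $Y_i/Y_{i+1}$ is abelian, then $U/Y_{i+1}$ is solvable. Otherwise, conjugate $G^\pi$ by an element of $Y_i$ so that both groups normalise the same Sylow $2$-subgroup of $Y_i/Y_{i+1}$, and replace $U$ by its normaliser in $U$. Then $U/Y_{i+1}$ is solvable by the Odd Order Theorem. We end with a solvable group, which is also tame.
\end{proof}

\section{Comparing multipliers}

From now on $G$ is as in Theorem~\ref{criterion}, so $\tau$ inverts $M$. Suppose that $\Cay(G,S)\cong\Cay(G,S')$, and let $G^\pi$ be the regular group of automorphisms of the first digraph that comes from the second. We may assume that $G$ and $G^\pi$ lie in a solvable tame group $W$ of automorphisms. After applying the automorphism of $G$ that inverts $\tau$ and centralises $N$, if necessary, $\tau$ and $\tau^\pi$ act in the same way on the cosets of $N$.

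For each prime $q$, let $G_{q'}$ be the Hall $q'$-subgroup of $G$ that contains $\tau$ if $q$ is odd, and let $G_{2'}=N$. By Hall's theorem on the conjugacy of complement systems, after conjugating $G^\pi$ we have Hall $q'$-subgroups $H_q$ of $W$ that contain both $G_{q'}$ and $G_{q'}^\pi$. Each $H_q$ contains a Hall $q'$-subgroup of some point stabiliser, so it has an orbit of length $|G_{q'}|$. These orbits are cosets of subgroups with pairwise coprime indices, so they have a common point. We take this point as the identity vertex of both digraphs, which changes $S$ and $S'$ only by inner automorphisms.

\begin{notn}\label{notn-f}
We now have an isomorphism $f(\tau^ix)=\tau^if_i(x)$, where the $f_i$ are permutations of $N$, such that:
\begin{itemize}
\item $f_i(K)=K$ for each $p\mid m$, with $K$ as in Notation~\ref{notn-p}; and
\item every prime divisor of $|\langle M,\tau,M^\pi,\tau^\pi\rangle|$ divides $2m$.
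\end{itemize}
Treating each colour separately, for all $u\in\C N$ we have
\begin{equation}\label{iso}
f_{i+j}(u\cdot\eps^iS_j)=f_i(u)\cdot\eps^iS_j'.
\end{equation}
Given $p\mid m$, the \emph{multiplier} of a column $B$ is $\mu(B)=\lambda_B(z^\pi)\in\Z_p^*$.
\end{notn}

The next lemma is the only place where the conditions on the rank of $A$ are used.

\begin{lem}\label{multipliers}
Let $p\mid m$. Suppose a narrow constituent $\theta$ occurs in fibres $F\subseteq B$ and $Ft\subseteq Bt$, where $t$ is a reflection. Then $\mu(Bt^2)=\mu(B)$. Furthermore $\mu(Bt)=\mu(B)$, unless $m=p$, $L=A$, and the trivial constituent is the only wide one.
\end{lem}

\begin{proof}
By Lemma~\ref{narrow}, the support of $\theta$ has one fibre in each coset of $N$, and so do its $P$-translates. Lemma~\ref{support}, applied to both regular groups, shows that $\tau^2$ and $(\tau^\pi)^2$ agree on the fibres of $B$. They commute with $z$ and $z^\pi$ respectively, so $\mu(Bt^2)=\mu(B)$.

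We may take $t$ to be a $2$-element, and choose a $2$-element $t'\in G^\pi$ with $Ft'=Ft$. Then $w=t't^{-1}$ fixes $F$ and $Ft$, and every prime divisor of $|w|$ divides $2m$. Put $\delta=\mu(Bt)/\mu(B)$. Since $t$ inverts $z$ and $t'$ inverts $z^\pi$, for $u\in\widetilde E$ we have
$$\lambda_B(u^w)=\delta\lambda_B(u),\qquad\lambda_{Bt}(u^w)=\delta^{-1}\lambda_{Bt}(u).$$
So the order of $\delta$ divides $|w|$.

Suppose $\delta\ne1$. Then $u_0=z^\pi z^{-\mu(B)}$ lies in $\ker\lambda_B$ but not in $\ker\lambda_{Bt}$. Let $Y$ be the group induced on $F$ by $\ker\lambda_B$. An element that is trivial on $F$ fixes $\theta$, and hence fixes $Ft$. Thus $\lambda_{Bt}$ defines a quotient of $Y$ of order $p$, on which $w$ acts as $\delta^{-1}$.

Let $H$ be a Hall $p'$-subgroup of $Y$. It is transitive on $F$. A Sylow $p$-subgroup $X$ of $N_Y(H)$ fixes a point $x\in F$. By the Frattini argument, applied first to $H$ in the kernel of $\lambda_{Bt}$ and then to $X$ in a point stabiliser, $\lambda_{Bt}$ is nontrivial on $X$, and some $w_0\in Yw$ fixes $x$ and normalises $X$.

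The group $X\langle w_0\rangle$ acts linearly on the sections $V_i$ of a maximal chain of blocks from $\{x\}$ to $F$. We claim that $X$ is faithful on $\bigoplus V_i$. Suppose that $u\in X$ is trivial on every $V_i$ and fixes all blocks in $F$ at one level of the chain. By Glauberman's lemma on coprime action, $C_H(u)$ is transitive on those blocks, so $u$ also fixes all blocks at the next level down. The claim follows. So for some $V=V_i$, of characteristic $r$ say, the image $X^V$ has a factor of order $p$ on which $w_0$ acts as $\delta^{-1}$.

Let $e$ be the order of $r$ modulo $p$, and suppose that $\dim V<d(r,p)$. Each nontrivial irreducible $\F_rX$-module has dimension divisible by $e$. So $e$ is odd, $e\le\dim V<2e$, and $[V,X]$ is irreducible of dimension $e$. Thus $X^V$ is a multiplicative subgroup of $\F_{r^e}$ that spans this field, and $w_0$ acts on it by a field automorphism. The order of $\delta$ therefore divides $e$. A prime divisor $s$ of this order is odd, so $s\mid m$ and $s\neq p$, and we are in case (1) of Theorem~\ref{main}. Since $\dim V\ge s$, the prime $r$ divides $|A|$. Now $s\le\dim V<d(r,s)<s$, a contradiction.

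Hence $\dim V\ge d(r,p)$. We are in case (2), $L=A$, and $W_F$ is primitive on $F$. The element $u_0$ is nontrivial on $F$, but is trivial on $\cU\cap\C F$ by Lemma~\ref{wide}. So the kernel of $W_F$ on $\cU\cap\C F$ is transitive on $F$, and this space consists of the constant vectors.
\end{proof}

We deal with the exceptional situation first.

\begin{lem}\label{exceptional}
If $\mu(Bt)\ne\mu(B)$ in Lemma~\ref{multipliers}, then some permutation $g$ of $N$ commutes with $\eps$ and carries every $S_j$ to $S_j'$.
\end{lem}

\begin{proof}
The columns are the cosets of $N$, and $f(\tau^iz^kA)=\tau^iz^{k\nu_i}A$, where $\nu_i=\mu(\tau^iN)^{-1}$ depends only on the parity of $i$. Write $S_j=\bigcup_kz^kY_{j,k}$ with $Y_{j,k}\subseteq A$, and similarly for $S_j'$. We claim that $f_0|_A$ carries $Y_{j,k}$ to $Y'_{j,k\nu_1}$. Given this, we can take $g(az^k)=f_0(a)z^{k\nu_1}$.

If $j$ is odd or $k=0$, then $t=\tau^jz^k$ and $t'=\tau^jz^{k\nu_1}$ are $2$-elements that centralise $A$, and $f(t^nA)=t'^nA$ for all $n$. The claim follows from Lemma~\ref{mod2}(2).

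If $j$ is even and $k\ne0$, then by Lemma~\ref{support} the fibres $A$ and $\tau^jz^kA$ share no narrow constituent. So $Y_{j,k}$ is empty or all of $A$. Applying $f$ to the arcs from $\tau A$ to $\tau^jz^k\tau A$ shows that $Y'_{j,k\nu_1}=Y_{j,k}$.
\end{proof}

\section{One isomorphism for all cosets}

We now alter $f_0$, one prime at a time, until it carries every $S_j$.

Call a permutation $h$ of $N$ \emph{good} if $h(K)=K$ for each $p\mid m$, and $N$ generates a solvable group together with its pullback under $h$. Thus each $f_i$ is good. Applying Notation~\ref{notn-p} to this solvable group shows that $h(kv)\in Kv^{\nu_p(k)}$ for all $k\in K$ and $v\in P$, where $\nu_p(k)$ is the inverse of the multiplier of the column of $k$. Define
$$h^{(p)}(kv)=h(k)v^{\nu_p(k)}.$$
By Lemma~\ref{wide}, $h^{(p)}$ and $h$ agree on $\cU$.

\begin{lem}\label{surgery}
If $h$ is good, then so is $h^{(p)}$. If $h$ carries $X$ to $X'$, then so does $h^{(p)}$.
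\end{lem}

\begin{proof}
The map $h^{(p)}$ preserves the same Hall subgroups of $N$ that $h$ is required to preserve. The group generated by $N$ and its pullback under $h^{(p)}$ acts affinely on each coset of $P$. It permutes these cosets as the group generated by $K$ and its pullback under $h$ permutes $K$. So it is solvable, and $h^{(p)}$ is good.

Multiplication by $X$ commutes with $E$, so it preserves $\cU$, where $h^{(p)}=h$. By Lemma~\ref{narrow} it also preserves $\theta_F$ for each narrow $\theta$. If $F=kL\subseteq K$, $u\in\theta_F$ and $v\in P$, then
$$h^{(p)}(uvX)=h(uX)v^{\nu_p(k)}=h(u)X'v^{\nu_p(k)}=h^{(p)}(uv)X'.$$
These vectors $uv$ span a complement to $\cU$.
\end{proof}

Applying this operation to $f_0$ for every $p\mid m$, in any order, gives the same permutation
\begin{equation}\label{g}
g\Bigl(a\prod_{p\mid m}v_p\Bigr)=f_0(a)\prod_{p\mid m}v_p^{\nu_p(a)}\qquad(a\in A,\ v_p\in M,\ v_p^p=1).
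\end{equation}
It commutes with $\eps$. By Lemma~\ref{surgery}, it carries everything that is carried by $f_0$ or by any one of the maps $f_0^{(p)}$.

\begin{lem}\label{twisted}
Let $p\mid m$, and suppose that $\mu(Bt)=\mu(B)$ whenever Lemma~\ref{multipliers} applies. Let $j$ be odd, $Y=S_j$ and $Y'=S_j'$. If $\kappa\in\Aut(N)$ centralises $K$, then $f_0^{(p)}$ carries $\kappa(Y)Y^*$ to $\kappa(Y')Y'^*$.
\end{lem}

\begin{proof}
Use Notation~\ref{notn-p} for $W$, identifying each coset $\tau^iN$ with $N$. Equation~\eqref{iso} and its transpose give
\begin{equation}\label{pair}
f_j(uY)=f_0(u)Y',\qquad f_0(uY^*)=f_j(u)Y'^*.
\end{equation}
The wide part of every coset is the same rational ideal of $\C N$, and $\kappa$ preserves it. On this ideal $f_i$ agrees with $f_i^{(p)}$, which commutes with $\kappa$. Conjugating the first equation by $\kappa$ gives $f_j(u\kappa(Y))=f_0(u)\kappa(Y')$ for wide $u$. Together with the second equation, this proves the assertion on the wide part.

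Now let $u\in\theta_F$, where $\theta$ is narrow and $F=kL\subseteq K$. Put $\nu=\nu_p(k)$. By Lemma~\ref{narrow}, $uY$ is supported in a single fibre, lying in $Kv$ say, with $v\in P$. Also $uYY^*$ is supported in $F$. The parts of $Y$ in different cosets of $L$ send $u$ to different fibres, so at most one of them fails to annihilate $u$. Hence
$$u\kappa(Y)Y^*=uYY^*\cdot\kappa(v)v^{-1}.$$
By our hypothesis on multipliers, $f_0(u)Y'=f_j(uY)$ is supported in a single fibre of the second digraph, lying in $Kv^\nu$. So in the same way
$$f_0(u)\kappa(Y')Y'^*=f_0(u)Y'Y'^*\cdot(\kappa(v)v^{-1})^\nu.$$
By~\eqref{pair}, $f_0^{(p)}$ maps the first of these vectors to the second. Multiplying by elements of $P$ deals with the remaining fibres.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
If $g$ is a permutation as in the statement, then $\tau^ix\mapsto\tau^ig(x)$ satisfies~\eqref{iso}, so it is an isomorphism.

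For the converse, use Notation~\ref{notn-f}. By Lemma~\ref{exceptional}, we may assume that the hypothesis of Lemma~\ref{twisted} holds for every $p\mid m$. Define $g$ by~\eqref{g}, and let $Y=S_j$ and $Y'=S_j'$ for some $j$ and some colour. If $\tau^j\in C$, then~\eqref{iso} and Lemma~\ref{mod2}(2) show that $f_0$ carries $Y$ to $Y'$, and hence so does $g$.

Suppose that $\tau^j$ is a reflection. Using~\eqref{iso} twice, and then Lemma~\ref{mod2}(2), shows that $f_0$ carries $Y\eps(Y)$ to $Y'\eps(Y')$. Hence so does $g$. By Lemma~\ref{twisted}, $g$ also carries $\kappa(Y)Y^*$ to $\kappa(Y')Y'^*$ whenever $\kappa$ is an automorphism of a Sylow subgroup of $M$, including $\kappa=1$.

Let $e_\chi$ be the primitive idempotent of $\C N$ for the character $\chi$. Then $g$ carries $X$ to $X'$ if and only if $\chi(X)=\chi'(X')$ whenever $g(e_\chi)e_{\chi'}\ne0$. Fix such a pair $\chi,\chi'$. The case $\kappa=1$ shows that $|\chi(Y)|=|\chi'(Y')|$. If these values are nonzero, put $\rho=\chi(Y)/\chi'(Y')$. Then
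$$\rho\bar\rho=1,\qquad\gamma_\kappa(\rho)\bar\rho=1,\qquad\rho\,\gamma_\eps(\rho)=1.$$
So each $\gamma_\kappa$ fixes $\rho$. Since $\eps$ is a product of such automorphisms $\kappa$, we obtain $\rho^2=1$. In every case, then, $\chi(Y^2)=\chi'(Y'^2)$. Thus $g$ carries $Y^2$ to $Y'^2$, and by Lemma~\ref{mod2}(1) it carries $Y$ to $Y'$.
\end{proof}

The classification now follows.

\begin{proof}[Proof of Theorem~\ref{main}]
If $G$ is CI$^{(2)}$, then so is its subgroup $N=A\times\Z_m$. Proposition~\ref{negative} shows that (1) or (2) holds whenever $G$ is DCI.

Conversely, suppose that $N$ is CI$^{(2)}$, that (1) or (2) holds, and that $\Cay(G,S)\cong\Cay(G,S')$. Replace $S$ and $S'$ as in Theorem~\ref{criterion}. Colour each element of $N$ by the list of its colours in the sets $S_j$, and do the same for the sets $S_j'$. The two resulting Cayley colour digraphs on $N$ are isomorphic, so one automorphism of $N$ maps every $S_j$ to $S_j'$. It commutes with $\eps$, so it extends to an automorphism of $G$ that fixes $\tau$. This extension maps $S$ to $S'$.
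\end{proof}

Two things are left open. First, we have not decided which abelian groups of odd order are CI$^{(2)}$, or whether any of them is DCI without being CI$^{(2)}$. Second, the groups in Theorem~\ref{list} with noncyclic Sylow $2$-subgroups are not covered. The nonabelian ones among these are the products of an abelian group with $Q_8$ or ${\rm Alt}(4)$.

\end{document}
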